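\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
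\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title[Malle's conjecture for $S_d\times G$]{Malle's conjecture for $S_d\times G$, with $G$ of dihedral, tetrahedral or octahedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $d=3,4,5$ we prove Malle's conjecture for $S_d\times G$ over every number field, where $G$ is any regular permutation group which, modulo its hypercenter, is trivial, dihedral, $A_4$ or $S_4$. Masri, Thorne, Tsai and Wang proved this for abelian $G$ over $\Q$. The same statement for all regular $G$ is shown to be equivalent to the discriminant multiplicity conjecture. Over $\Q$ we also obtain a secondary term for $S_3\times G$, for every regular nilpotent $G$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results}
Fix a number field $k$. For a finite extension $L/k$, let $L^c$ be its Galois closure and $D_L$ the absolute norm of its relative discriminant. For a transitive group $1\ne G\subset S_m$, let $\FF_G$ be the set of isomorphism classes of degree $m$ extensions $L/k$ such that $L^c/k$ has Galois group $G$ as a permutation group. Put
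\[
N_k(X,G):=\#\{L\in\FF_G: D_L\le X\}.
\]
The index $\ind(h)$ of $h\in S_m$ is $m$ minus the number of cycles of $h$, and $a(G)$ is the least index of a nontrivial element of $G$. Malle \cite{Mal} conjectured that $N_k(X,G)\sim cX^{1/a(G)}(\log X)^{b-1}$ with $c>0$. Here $b$ counts the conjugacy classes of index $a(G)$ up to the cyclotomic action.

Throughout, $d\in\{3,4,5\}$ and $S_d\times G\subset S_{dm}$ has the product action. Suppose that $a(G)>m/d$, as is always the case when $G$ is regular. Then the conjecture for $S_d\times G$ reads
\begin{equation}\label{eq:malle}
N_k(X,S_d\times G)\sim cX^{1/m},\qquad c>0.
\end{equation}
Masri, Thorne, Tsai and Wang \cite{MTTW} proved \eqref{eq:malle} for $k=\Q$ and all abelian $G$. Over arbitrary $k$ it was proved by Wang \cite{W21} for abelian $G$, and by Mishra and Ray \cite{MR} for regular nilpotent $G$, in both cases under restrictions on the primes dividing $|G|$.

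Our purpose is to go beyond nilpotent groups. Let $\overline G$ be the quotient of $G$ by its hypercenter, the last term of its upper central series. Thus $G$ is nilpotent exactly when $\overline G=1$.

\begin{theorem}\label{thm:main}
Let $G$ be a nontrivial finite group in its regular representation, and suppose that $\overline G$ is trivial, dihedral, $A_4$ or $S_4$. Then Malle's conjecture \eqref{eq:malle} holds for $S_3\times G$, $S_4\times G$ and $S_5\times G$ over every number field.
\end{theorem}

The theorem applies to every solvable finite subgroup of $\GL_2(\mathbb C)$, and to the product of such a group with any nilpotent group. Examples are all dihedral and dicyclic groups, $A_4$, $S_4$, $\mathrm{SL}_2(\F_3)$ and $\GL_2(\F_3)$. The constant $c$ is given in \eqref{eq:constant}.

For nilpotent groups we can drop regularity, and treat the whole range in which Malle's conjecture takes the form \eqref{eq:malle}.

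\begin{theorem}\label{thm:nilp}
Over every number field, \eqref{eq:malle} holds for each transitive nilpotent group $G\subset S_m$ with $a(G)>m/d$.
\end{theorem}

For $d=3$ and $k=\Q$ we can also sharpen the asymptotic formula.

\begin{theorem}\label{thm:second}
Let $G$ be a regular nilpotent group of order $m>1$. There are constants $c>0>c'$ such that
\[
N_\Q(X,S_3\times G)=cX^{1/m}+c'X^{5/(6m)}+O\big(X^{\vartheta/m+\eps}\big),
\]
where $\vartheta=2/3$ if $m$ is odd and $\vartheta=4/5$ if $m$ is even.
\end{theorem}

Wang \cite{W17} found this secondary term for abelian groups of order prime to $30$. It was anticipated in \cite{BTT}, on which our proof depends, that her restriction might be relaxed. For sextic fields with group $S_3\times C_2$, Dixit and Pasupulati \cite{DP} obtained a power saving. In that case Theorem \ref{thm:second} gives $cX^{1/2}+c'X^{5/12}+O(X^{2/5+\eps})$.

One would like to have \eqref{eq:malle} for every regular $G$ which occurs over $k$. We do not prove this, and in particular we do not treat $\overline G=A_5$. The next result identifies what is missing.

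\begin{theorem}\label{thm:equiv}
Fix $k$, $d$ and a nontrivial finite group $G$. Let $H$ range over the Galois groups of composita of finitely many Galois $G$-extensions of $k$, in their regular representations. The following are equivalent.
\begin{enumerate}
\item[(a)] Malle's conjecture holds for every $S_d\times H$.
\item[(b)] The upper bound $N_k(X,H)\ll X^{1/a(H)+\eps}$ holds for every $H$.
\item[(c)] There are $O(D^\eps)$ Galois $G$-extensions $K/k$ with $D_K=D$.
\end{enumerate}
\end{theorem}

Statement (c) is the discriminant multiplicity conjecture for $G$. For $G$ dihedral of order $2\ell$ it contains the $\ell$-torsion conjecture for class groups of quadratic extensions. Theorem \ref{thm:main} therefore has to be proved without it.

\subsection{The distribution of $G$-fields}
Let $\OO$ be the ring of integers of $k$, put $n=[k:\Q]$, and write $|\fq|$ for the norm of an ideal. Fix a finite set $S$ of primes of $k$ which contains the divisors of $d!\,|G|$ and is large enough in terms of $k$ and $d$ (see Section \ref{sec:unif}). Implied constants may depend on $k$, $G$, $S$ and on fixed parameters such as $\eps$ and $\delta$.

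For $F\in\FF_{S_d}$, $K\in\FF_G$ and $\fp\notin S$, let $g_\fp\in S_d$ and $h_\fp\in G$ be the images of a generator of tame inertia. Only their cycle types will matter. Let $\fr_K$ be the product of the primes $\fp\notin S$ with $h_\fp\neq1$.

Let $\mu:G\setminus\{1\}\to[0,\infty)$ depend only on cycle type. We say that a family $\KK\subset\FF_G$ \emph{has exponent} $\mu$ if the number of $K\in\KK$ with $\fr_K=\fr$ and with prescribed cycle types $(h_\fp)_{\fp\mid\fr}$ is always
\[
\ll_\eps |\fr|^\eps\prod_{\fp\mid\fr}|\fp|^{\mu(h_\fp)}.
\]
For $g\in S_d$ with cycle lengths $l_1,l_2,\dots$ (fixed points included), define
\[
e(g,h):=\frac1m\sum_i\ind(h^{l_i}),\qquad
\gamma(g):=\max_{1\neq h\in G}\big(\mu(h)-e(g,h)\big).
\]

\begin{hypothesis}\label{hyp}
The family $\KK$ has an exponent $\mu$ for which:
\begin{enumerate}
\item[(A)] $\gamma(1)<-1$, and $\gamma(g)<0$ if $g$ is a transposition;
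\item[(B)] $\gamma(g)\le 0$ if $\ind(g)\ge2$, except that $\gamma(g)<1$ is enough when $d\le4$ and $g$ has no fixed point.
\end{enumerate}
\end{hypothesis}

\begin{theorem}\label{thm:general}
Let $G\subset S_m$ be any nontrivial transitive group. If $\FF_G$ is nonempty and satisfies Hypothesis \ref{hyp}, then \eqref{eq:malle} holds.
\end{theorem}

No asymptotic formula for $G$-fields is assumed here.

\subsection{Discussion}
As in \cite{W21,MTTW}, we count pairs $(F,K)$, and the difficulty comes from primes which ramify in both fields. We count the $F$ for each fixed $K$ and then sum over $K$, in the manner of the inductive method of \cite{ALOWW}. From \cite{MTTW} we take the idea that uniformity estimates for $S_d$-fields are mostly needed only on average.

When $G$ is nilpotent one can take $\mu=0$. Otherwise torsion in class groups intervenes, and the known bounds allow many fields $K$ to share the ramification of $F$. This loss must be recovered from the scarcity of heavily ramified $F$. Two ingredients make that possible.

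The first is a moment bound for $S_d$-fields over any number field (Theorem \ref{thm:moment}). For $d=5$ it needs a saving of $Z^{1/20}$ among the fields of discriminant at most $Z$. The estimate of Bhargava, Cojocaru and Thorne used in \cite{MTTW} saves $Z^{1/40}$ over $\Q$, as does the cusp estimate of \cite{Bh5}. We obtain what we need from the geometric sieve \cite{Bhg} in codimension three and a short treatment of the cusp. (Canning and Larson \cite{CL} study an analogous inequality for Hurwitz spaces.)

The second is a pair of bounds for the number of $S_4$-extensions with given ramification (Proposition \ref{prop:mult}). These combine an idea of Kl\"uners \cite{Kl} with the torsion bounds of \cite{BSTTTZ} and \cite{LOTZ}.

\section{Background from algebraic number theory}

\subsection{Composita}
For $F\in\FF_{S_d}$ and $K\in\FF_G$, define $E(F,K)$ by
\[
D_{F\otimes K}^{1/m}=D_F\,E(F,K),
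\]
where $F\otimes_kK$ is viewed as an \'etale algebra. Then $E(F,K)^m$ is the norm of the discriminant of $F\otimes K$ over $F$. So $E(F,K)$ is a product of local factors $E_\fp\ge1$. Each is bounded in terms of $\fp$, depends only on the completions of $F$ and $K$ at $\fp$, and equals $1$ if $K$ is unramified at $\fp$.

Above a cycle of $g$ of length $l$, the permutation $(g,h)$ has as many cycles as $h^l$ has. Hence
\begin{equation}\label{eq:index}
\ind(g,h)=m\big(\ind(g)+e(g,h)\big),\qquad\text{and so}\qquad
E_\fp=|\fp|^{e(g_\fp,h_\fp)}\quad(\fp\notin S).
\end{equation}

Call $(F,K)$ \emph{disjoint} if $F^c\cap K^c=k$. Every proper normal subgroup of $S_d$ lies in $A_d$. So a pair fails to be disjoint exactly when $K^c$ contains the quadratic subfield of $F^c$.

\begin{lemma}\label{lem:pairs}
Suppose that $a(G)>m/d$. Then $a(S_d\times G)=m$ and $b=1$, and $(F,K)\mapsto F\otimes K$ is a bijection from the disjoint pairs to $\FF_{S_d\times G}$.
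\end{lemma}

\begin{proof}
By \eqref{eq:index}, the nontrivial elements of index at most $m$ are the $(g,1)$ with $g$ a transposition. They form one conjugacy class and generate $S_d\times1$, whose centralizer is $1\times G$. The two factors are therefore determined by the permutation group. For $L\in\FF_{S_d\times G}$, their sets of orbits on the embeddings of $L$ are the Galois sets of $K$ and of $F$ respectively. This gives the inverse map.
\end{proof}

\subsection{Counting $S_d$-fields}
For $F\in\FF_{S_d}$, let $\fs_j=\fs_j(F)$ be the product of the primes $\fp\notin S$ with $\ind(g_\fp)\ge j$. Let $\fo(F)$ be the product of those for which $g_\fp$ has no fixed point. We quote two results.

\begin{theorem}[{\cite{DW}, \cite[Theorem 2]{BSW}}]\label{thm:BSW}
For each place $v$ of $k$ let $\Sigma_v$ be a set of \'etale $k_v$-algebras of degree $d$, consisting of all of them for all but finitely many $v$. The number of $F\in\FF_{S_d}$ with $D_F\le Z$ and $F\otimes k_v\in\Sigma_v$ for all $v$ is asymptotic to
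\[
\frac Z2\,\operatorname*{Res}_{s=1}\zeta_k(s)
\prod_{v\mid\infty}\sum_{A\in\Sigma_v}\frac1{|\Aut A|}\
\prod_\fp\Big(1-\frac1{|\fp|}\Big)\sum_{A\in\Sigma_\fp}\frac1{|\Aut A|\,D_A}.
\]
\end{theorem}

\begin{theorem}[{\cite[Proposition 6.2]{DW}, \cite[Section 4]{W21}}]\label{thm:over}
For $d=3,4$, the number of $F\in\FF_{S_d}$ with $D_F\le Z$ and $\fq\mid\fo(F)$ is $O(Z|\fq|^{-2+\eps})$, uniformly in $\fq$.
\end{theorem}

\subsection{Class groups}
Put $h_\ell(L)=|\Cl(L)[\ell]|$. For $L/k$ of bounded degree we have the trivial bound $h_\ell(L)\ll D_L^{1/2+\eps}$. The following improvement rests on a lemma of Ellenberg and Venkatesh \cite{EV07}.

\begin{theorem}[{Lemke Oliver, Thorner, Zaman \cite{LOTZ}}]\label{thm:LOTZ}
Let $p$ be a prime and $\ell\ge2$ an integer. All but $O(Z^\eps)$ of the degree $p$ extensions $L/k$ with $D_L\le Z$ satisfy
\[
h_\ell(L)\ll D_L^{\frac12-\frac1{2\ell(p-1)}+\eps}.
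\]
\end{theorem}

The next lemma is a relative form of a bound in \cite{BSTTTZ}, and we follow the argument given there. For an algebraic number $x$, let $\|x\|$ be the largest absolute value of a conjugate of $x$.

\begin{lemma}\label{lem:h2}
Every cubic extension $L/k$ satisfies $h_2(L)\ll D_L^{1/3+\eps}$.
\end{lemma}

\begin{proof}
Put $H=D_L^{1/(3n)}$. Two facts are proved in \cite{BSTTTZ}. Each class of order dividing $2$ contains an integral ideal whose square has a generator $\beta$ with $\|\beta\|\ll H$. Also $\OO_L$ has a $\Z$-basis of elements of size $O(H)$. Clearly $\beta$ determines the class.

By the second fact there are $O(D_L^{1/2})$ integers of size $O(H)$ in $L$. They therefore meet $O(D_L^{1/2}H^{-n})=O(D_L^{1/6})$ cosets of $\OO$. Fix such a coset $\beta_0+\OO$, with $\|\beta_0\|\ll H$, and put $f(x)=N_{L/k}(\beta_0+x)$. If $\beta_0+x$ generates the square of an ideal, so does $f(x)$. Then $uf(x)$ is a square in $k$ for some $u$ in a fixed finite subset of $\OO\setminus\{0\}$.

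Since $f$ is a monic cubic, for each $\fp\nmid2u$ the value $uf(x)$ is a nonsquare for $|\fp|/2+O(|\fp|^{1/2})$ residues $x$ modulo $\fp$, uniformly in $f$. The large sieve \cite[Chapter 12]{Se}, with the primes of norm at most $H^{n/2}$, leaves $O(H^{n/2+\eps})=O(D_L^{1/6+\eps})$ values of $x$ with $\|x\|\ll H$.
\end{proof}

For a squarefree ideal $\fr$, let $\Gamma_\fr$ be the Galois group of the maximal extension of $k$ unramified outside $S$, $\fr$ and $\infty$. If $L/k$ has bounded degree, class field theory gives
\begin{equation}\label{eq:cft}
\#\{\text{characters of $\mathrm{Gal}(\bar k/L)$ of order dividing $\ell$, unramified outside $S,\fr,\infty$}\}
\ll|\fr|^\eps h_\ell(L).
\end{equation}
Indeed, at each permitted place there are $O(1)$ choices for the restriction to inertia.

Over $\Q$, part (1) of the next lemma is the key step in \cite{Kl}, where it is deduced from a theorem of Gerth.

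\begin{lemma}\label{lem:h3}
Let $M/k$ be quadratic.
\begin{enumerate}
\item Let $\mathcal L$ be the set of cubic extensions of $k$ with quadratic resolvent $M$ which are unramified outside $S$, $\fr$ and $\infty$. Then $|\mathcal L|\ll|\fr|^\eps h_3(L)$ for each $L\in\mathcal L$.
\item We have $h_3(M)\ll D_M^{5/12+\eps}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take cohomology over $\Gamma_\fr$, and let $\chi$ be $\F_3$ twisted by the character of $M$. Since $S_3=\F_3\rtimes\{\pm1\}$, we have $|\mathcal L|\le|H^1(\chi)|$. Let $P=\F_3^3$ be the permutation module of $L$, and $I$ the submodule of vectors with sum zero. The exact sequences
\[
0\to\F_3\to I\to\chi\to0,\qquad 0\to I\to P\to\F_3\to0
\]
give $|H^1(\chi)|\le3\,|H^1(P)|\,|H^2(\F_3)|$. By Shapiro's lemma and \eqref{eq:cft}, $|H^1(P)|\ll|\fr|^\eps h_3(L)$. By Tate's global Euler characteristic formula, $|H^2(\F_3)|\le|H^1(\F_3)|\ll|\fr|^\eps$.

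(2) The invariant part of $\Cl(M)[3]$ has bounded order. By class field theory, $h_3(M)\ll1+J$, where $J$ counts the cubic $L$ with resolvent $M$ for which $L^c/M$ is unramified. All of these have $D_L=D_M$. If they are all exceptions in Theorem \ref{thm:LOTZ} with $p=\ell=3$, then $J\ll D_M^\eps$. Otherwise apply (1) to one which is not.
\end{proof}

\section{Uniformity estimates for $S_d$-fields}\label{sec:unif}

In this section $F$ ranges over $\FF_{S_d}$ and $Z\ge1$. For $\delta>0$ put
\[
P_\delta(F):=|\fs_2|^{8\delta}\prod_{\fp\mid\fs_1}\big(1+|G|\,|\fp|^{-\delta}\big),\qquad
\Omega(F):=\begin{cases}|\fo(F)|&d=3,4,\\[2pt] \min\big(|\fs_3|,D_F^{1/20}\big)&d=5.\end{cases}
\]

\begin{theorem}\label{thm:moment}
Let $0\le\theta<1$. If $\delta$ is small enough in terms of $\theta$, then
\[
\sum_{D_F\le Z}P_\delta(F)^2\,\Omega(F)^\theta\ll Z.
\]
\end{theorem}

\subsection{Reduction to boxes}
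For $d=3,4,5$ respectively, let $V$ be the space of binary cubic forms, of pairs of ternary quadratic forms, or of quadruples of alternating $5\times5$ matrices. It has dimension $\nu=4,12,40$, and is a representation of $\mathsf H=\GL_2$, $\GL_2\times\GL_3$ or $\GL_4\times\GL_5$. A point $v$ defines a ring $R(v)$ of rank $d$ whose structure constants are integral polynomials in $v$. The discriminant $\Delta(v)$ of $R(v)$ is an irreducible polynomial of degree $\nu$. When $\Delta(v)\ne0$, the stabilizer of $v$ is finite modulo a central torus.

By \cite[Section 3]{BSW}, the maximal orders of the fields $F$ correspond to points in finitely many lattices commensurable with $V(\OO)$. After scaling, and with $S$ large, each $F$ is therefore \emph{represented} by some $v\in V(\OO)$. By this we mean that $R(v)$ is an order of $F$, maximal outside $S$, and that $|N_{k/\Q}\Delta(v)|\ll D_F$.

Let $\TT$ be the set of $t\in\mathsf H(\mathbb R)$ which in each factor are positive diagonal matrices of determinant $1$, with all ratios $t_{i+1}/t_i$ in $\{1,2,4,\dots\}$. Let $\rho(t)=\prod_{i>j}t_i/t_j$, the product being taken over all factors. The element $t$ multiplies each coordinate $v_w$ by a weight $w(t)$, and $\prod_ww(t)=1$. With $C_0\geq 1$ a large constant, put
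\[
B=C_0Z^{1/(\nu n)},\qquad
\BB(t)=\{v\in V(\OO):\|v_w\|\le Bw(t)\text{ for all }w\}.
\]

\begin{lemma}\label{lem:box}
Each $F$ with $D_F\le Z$ is represented by $\gg\rho(t)^n$ points of $\BB(t)$, for some $t\in\TT$.
\end{lemma}

\begin{proof}
Put $k_\infty=k\otimes\mathbb R$. The group $\mathsf H(k_\infty)$ has finitely many orbits on the points of $V(k_\infty)$ with invertible discriminant. By reduction theory \cite{Bo}, each of its elements is a product $\xi\,\xi'zt\,\omega$. Here $\xi\in\mathsf H(\OO)$, $\xi'$ lies in a fixed finite subset of $\mathsf H(k)$, $z$ is a positive real scalar in each factor, $t\in\TT$, and $\omega$ lies in a fixed compact set.

Apply $(\xi\xi')^{-1}$ to a point representing $F$, and clear the bounded denominator, whose prime factors we put into $S$. We obtain a representative $v=b\,tv_0$, with $b>0$ real and $v_0$ in a fixed compact set on which $\Delta$ is invertible. Taking discriminants gives $b\ll Z^{1/(\nu n)}$.

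There are $\gg\rho(t)^n$ lower triangular unipotent $u\in\mathsf H(\OO)$ with $\|u_{ij}\|\le t_i/t_j$. For these $t^{-1}ut$ is bounded, so $uv\in\BB(t)$. The points $uv$ are distinct, because the stabilizer of $v$ contains no nontrivial unipotent element.
\end{proof}

\subsection{The cusp}
Let $\TT(Z)$ be the set of $t\in\TT$ for which $\BB(t)$ contains a point representing some $F$. Put $\lambda(t)=\max(1,\min_wBw(t))$, and let $r_3=1/2$, $r_4=1$, $r_5=2$.

\begin{lemma}\label{lem:cusp}
For $0\le r\le r_d$ we have
\[
\sum_{t\in\TT(Z)}\frac{\#\BB(t)}{\rho(t)^n\lambda(t)^{rn}}\ll Z^{1-r/\nu}.
\]
\end{lemma}

\begin{proof}
With logarithms to base $2$, put
\[
\varrho=\log\rho(t),\quad \beta=-\log\min_ww(t),\quad
z_w=\max\big(0,-\log(Bw(t))\big),\quad z=\max_wz_w.
\]
Then $\#\BB(t)\asymp B^{\nu n}2^{n\sum z_w}$ and $\log\lambda(t)=\log B-\beta+z$. The summand is therefore $\ll Z^{1-r/\nu}2^{-n\Phi}$, where
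\[
\Phi=\varrho-r\beta+rz-\sum_wz_w.
\]
Write $a_i$ and $c_i$ for the values of $\log(t_{i+1}/t_i)$ in the first and second factors of $\mathsf H$. It is enough to bound $\Phi$ below by a linear form in the $a_i$ and $c_i$ with all coefficients positive. Since $z\le\beta$, we may assume that $r=r_d$. Note that if $z_w>0$, then $v_w$ and all coordinates of smaller or equal weight vanish on $\BB(t)$.

\emph{The case $d=3$.} An irreducible cubic form has nonzero leading coefficient, so all $z_w=0$. As $\varrho=a_1$ and $\beta=\frac32a_1$, we get $\Phi=\frac14a_1$.

For $d=4,5$, let $w=ijl$ denote the $(i,j)$ entry of the $l$-th matrix. Its weight is nondecreasing in each of $i,j,l$.

\emph{The case $d=4$.} If $z_{112}>0$, the two conics have a common rational point. If $z_{131}>0$ or $z_{221}>0$, the first conic is singular, so the cubic resolvent has a rational root. Neither can happen for an $S_4$-field. Hence only $z_{111}=z$ and $z_{121}\le c_2$ can be nonzero. Here $\varrho=a_1+2c_1+2c_2$ and $\beta=\frac12a_1+\frac43c_1+\frac23c_2$, so $\Phi\ge\frac12a_1+\frac23c_1+\frac13c_2$.

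\emph{The case $d=5$.} We claim that $z_{ijl}=0$ when $i+j+l=8$. This is Bhargava's list of reducibility conditions \cite{Bh5}, and we recall why it holds. View $v$ as an alternating matrix $(m_{ij})$ of linear forms in $x_1,\dots,x_4$. Its five $4\times4$ Pfaffians are linearly independent, and cut out five conjugate points which span $\mathbb P^3$. So none of these points lies on a plane defined over $k$. Now suppose that $z_w>0$.
\begin{itemize}
\item If $w=251$ or $341$, the matrix has rank at most $2$ at $(1:0:0:0)$.
\item If $w=152$, four Pfaffians vanish on the line $x_3=x_4=0$, and the fifth has a zero on it.
\item If $w=242$, the matrix has rank at most $2$ at a zero of $m_{34}$ on that line.
\item If $w=143$, $233$ or $134$, the Pfaffian $m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}$ is a product of two linear forms over $k$.
\end{itemize}
Each case gives a contradiction, and the claim follows.

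Thus only the thirteen $z_{ijl}$ with $i+j+l\le7$ can be nonzero. We bound $z_{121}$ and $z_{131}$ by $z$. Each of the others is bounded by comparison with a larger index $w'$ of sum $8$:
\[
\begin{array}{c|ccccc}
w&122&123&132&141&231\\ \hline
w'&134&143&134&251&251\\
z_w\le&a_2+a_3+c_2&c_2+c_3&a_2+a_3&c_1+c_4&c_3+c_4
\end{array}
\]
\[
\begin{array}{c|cccccc}
w&124&133&232&142&241&151\\ \hline
w'&134&143&242&242&251&152\\
z_w\le&c_2&c_3&c_3&c_1&c_4&a_1
\end{array}
\]
So $\sum_wz_w\le2z+a_1+2a_2+2a_3+2c_1+3c_2+4c_3+3c_4$. We also have
\begin{align*}
\varrho&=3a_1+4a_2+3a_3+4c_1+6c_2+6c_3+4c_4,\\
\beta&=\tfrac14(3a_1+2a_2+a_3)+\tfrac15(3c_1+6c_2+4c_3+2c_4).
\end{align*}
Therefore $\Phi\ge\frac12a_1+a_2+\frac12a_3+\frac15(4c_1+3c_2+2c_3+c_4)$.
\end{proof}

\subsection{The sieve}
We need a form of the Ekedahl--Bhargava sieve for composite moduli. Below, $\fq$ is always squarefree and prime to $S$.

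\begin{lemma}\label{lem:sieve}
Let $\mathsf Y\subset V$ be a closed subscheme over $\Z$ whose generic fiber has codimension at least $j\ge1$. Let $S$ be large in terms of $\mathsf Y$.
\begin{enumerate}
\item For a given $\fq$, the proportion of $v\in\BB(t)$ which lie on $\mathsf Y$ modulo $\fq$ is
$\ll|\fq|^\eps(|\fq|^{-1}+\lambda(t)^{-n})^j$.
\item The proportion which lie on $\mathsf Y$ modulo some $\fq$ with $|\fq|\ge Q$ is
$\ll Z^\eps(Q^{-1}+\lambda(t)^{-n})^{j-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda=\lambda(t)>1$, so that all sides of the box are between $\lambda$ and $Z^{O(1)}$. By Noether normalization there are independent integral linear forms $x_1,\dots,x_{\nu-j},y_1,\dots,y_j$, and polynomials $f_i(x;y_i)$ which are monic in $y_i$ and vanish on $\mathsf Y$. For $S$ large the $f_i$ are $S$-integral and vanish on $\mathsf Y$ modulo each $\fp\notin S$. Cover the box by $O(\#\BB(t)\lambda^{-\nu n})$ cubes of side $\lambda$ in these coordinates. Fix one cube, and fix $x$.

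The congruence $f_i\equiv0\pmod\fq$ confines $y_i$ to $O(|\fq|^\eps)$ residue classes. Each class contains a proportion $O(|\fq|^{-1}+\lambda^{-n})$ of the values of $y_i$. This proves (1).

For (2), the points at which all $f_i$ vanish have proportion $O(\lambda^{-jn})$. At any other point some $f_i(x;y_i)$ is nonzero. Given this $y_i$, the divisor bound leaves $O(Z^\eps)$ choices of $\fq$, all of norm $Z^{O(1)}$. Now apply the argument for (1) to the other $j-1$ variables.
\end{proof}

Let $\mathsf Y_j\subset V$ be the subscheme on which the trace form of $R(v)$ has rank at most $d-j$. For $\fp\notin S$ the nilradical of $\OO_F/\fp\OO_F$ has dimension $\ind(g_\fp)$. So any $v$ representing $F$ lies on $\mathsf Y_j$ modulo $\fs_j(F)$.

\begin{lemma}\label{lem:codim}
The generic fiber of $\mathsf Y_j$ has codimension at least $j$ for $j=1,2$, and also for $j=3$ when $d=5$.
\end{lemma}

\begin{proof}
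The scheme $\mathsf Y_1$ is the reduced hypersurface $\Delta=0$, and $\mathsf Y_2$ lies in its singular locus.

Let $d=5$, let $p$ be a large prime, and put $u=1/p$. Every quintic ring $R$ over $\Z_p$ has the form $R(v)$ \cite{HCL}. By the Jacobian formula for the orbit map (see \cite[Section 7]{BSW}), if $\Disc R\neq0$ then the set of such $v\in V(\Z_p)$ has measure at least
\[
\frac{|\Disc R|_p}{|\Aut R|}\prod_{i=1}^4(1-u^i)\prod_{i=2}^5(1-u^i)
=\frac{|\Disc R|_p}{|\Aut R|}\big(1-u-2u^2+O(u^3)\big).
\]
The sum of $|\Disc R|_p/|\Aut R|$ over maximal $R$ with $p^3\nmid\Disc R$ is $1+u+2u^2$. The rings $(\Z_p+pR_2)\times R_3$, with $R_i$ \'etale of rank $i$, contribute a further $u^2$. Since $(1+u+3u^2)(1-u-2u^2)=1+O(u^3)$, the set on which $p^3\mid\Delta$ has measure $O(p^{-3})$. It contains every lift of every point of $\mathsf Y_3(\F_p)$. Thus $\#\mathsf Y_3(\F_p)\ll p^{37}$ for all large $p$, and the Lang--Weil estimate finishes the proof.
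\end{proof}

\begin{proposition}\label{prop:unif}
Among the $F\in\FF_{S_d}$ with $D_F\le Z$, we have
\begin{align}
\#\{F:\fq\mid\fs_j\}&\ll|\fq|^\eps\big(Z|\fq|^{-j}+Z^{39/40}\big)&&(j=1,2),\label{eq:U1}\\
\#\{F:|\fs_2|\ge Q\}&\ll ZQ^{-1+\eps}&&(1\le Q\le Z^{1/40}),\label{eq:U2}\\
\#\{F:|\fs_3|\ge Q\}&\ll ZQ^{-1+\eps}&&(d=5,\ 1\le Q\le Z^{1/20}).\label{eq:U3}
\end{align}
\end{proposition}

\begin{proof}
Combine Lemmas \ref{lem:box}, \ref{lem:sieve} and \ref{lem:codim}, and sum over $t$ using Lemma \ref{lem:cusp} with $r=0$ and $r=\nu/40$. This gives \eqref{eq:U1}, and also
\[
\#\{F:|\fs_2|\ge Q\}\ll Z^\eps(Z/Q+Z^{39/40}).
\]
The latter proves \eqref{eq:U2} when $Q\ge Z^{1/80}$. For smaller $Q$, add to the case $Q=Z^{1/80}$ the sum of \eqref{eq:U1}, with $j=2$, over $Q\le|\fq|<Z^{1/80}$.

For $d=5$, taking $j=3$ and $r=2$ gives in the same way
\[
\#\{F:|\fs_3|\ge Q\}\ll Z^\eps(Z/Q^2+Z^{19/20}).
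\]
This proves \eqref{eq:U3} for $Q\ge Z^{1/40}$. The remaining range follows from \eqref{eq:U2}, since $\fs_3\mid\fs_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
By H\"older's inequality, it suffices to show that each of the following has sum $O(Z)$ over $D_F\le Z$:
\[
\Omega(F)^{\theta'}\ \ (\theta'<1),\qquad |\fs_2|^{1/40},\qquad
\prod_{\fp\mid\fs_1}(1+C|\fp|^{-\delta})\ \ (C,\delta>0).
\]
Indeed, any fixed power of the last product is bounded by a product of the same shape.

For the first, use Theorem \ref{thm:over} or \eqref{eq:U3}. For the second, $|\fs_2|\le Z^{1/2}$ gives $|\fs_2|^{1/40}\le\min(|\fs_2|,Z^{1/40})^{1/2}$, and \eqref{eq:U2} applies. The third is $\ll\sum_{\fq\mid\fs_1}|\fq|^{-\delta/2}$. By the divisor bound, the terms with $|\fq|>Z^{1/40}$ contribute $O(1)$ for each $F$. By \eqref{eq:U1}, the other terms contribute $\ll Z\sum_\fq|\fq|^{-1-\delta/2+\eps}\ll Z$ in total.
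\end{proof}

\section{Multiplicities, index computations and Hypothesis \ref{hyp}}\label{sec:hyp}

\subsection{Fields with prescribed ramification}
Let $A$ be a central subgroup of a finite group $H$. Two lifts to $H$ of one homomorphism $\Gamma_\fr\to H/A$ differ by an element of $\Hom(\Gamma_\fr,A)$. By \eqref{eq:cft} and induction along the upper central series,
\begin{equation}\label{eq:central}
\text{each homomorphism $\Gamma_\fr\to\overline G$ has $O(|\fr|^\eps)$ lifts to $G$.}
\end{equation}
In particular, $\FF_G$ has exponent $0$ for every transitive nilpotent $G$.

For the rest of this section $G$ is regular. By \emph{exponent $(\mu_2,\mu_3)$} we mean that $\mu(h)$ is the largest $\mu_p$ with $p\in\{2,3\}$ dividing the order of $h$, and is $0$ if there is no such $p$.

\begin{proposition}\label{prop:mult}
The family $\FF_G$ has exponent $(\frac12,0)$ if $\overline G$ is dihedral, and exponent $(0,\frac23)$ if $\overline G=A_4$. If $\overline G=S_4$, it has each of the exponents
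\[
\big(\tfrac{11}{24},\tfrac{11}{12}\big),\qquad
\big(\tfrac34,\tfrac23\big),\qquad
\big(\tfrac7{12},\tfrac{17}{21}\big).
\]
\end{proposition}

\begin{proof}
Fix $\fr_K=\fr$. By \eqref{eq:central} it suffices to count the Galois $\overline G$-extensions $\overline K\subset K$ fixed by the hypercenter.

Suppose that $\overline G$ is dihedral of order $2\ell$. Then $\ell$ is odd, since $\overline G$ has trivial center, and $\overline K$ is cyclic of degree $\ell$ over its unique quadratic subfield $M=M(K)$. By \eqref{eq:cft} there are $O(|\fr|^\eps)$ choices of $M$, and
\begin{equation}\label{eq:dihedral}
\#\{K:\fr_K=\fr,\ M(K)=M\}\ll|\fr|^\eps h_\ell(M).
\end{equation}
If $\fp\notin S$ ramifies in $M$, then $h_\fp$ has even order. So the trivial bound on $h_\ell(M)$ gives the exponent $(\frac12,0)$.

In the other two cases $\overline K$ is the Galois closure of a quadratic extension of a cubic subfield $L$. Each $L$ thus gives $O(|\fr|^\eps h_2(L))$ fields. At a cost of $O(|\fr|^\eps)$, fix the primes outside $S$ which are partially ramified in $L$ and those which are totally ramified. Let $x$ and $y$ be the products of their norms, so that $D_L\asymp xy^2$. The order of $h_\fp$ is divisible by $2$ at primes of the first kind, and by $3$ at primes of the second kind. It is therefore enough to prove that
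\[
\sum_Lh_2(L)\ll|\fr|^\eps x^{\mu_2}y^{\mu_3}.
\]

If $\overline G=A_4$, then $L/k$ is cyclic. So $x=1$, there are $O(|\fr|^\eps)$ choices of $L$, and Lemma \ref{lem:h2} gives the result.

If $\overline G=S_4$, fix also the quadratic resolvent $M$ of $L$, which has $D_M\asymp x$. Let $J$ be the number of $L$ in the sum. By \eqref{eq:cft} and Lemma \ref{lem:h3}(2), $J\ll|\fr|^\eps x^{5/12}$. Lemma \ref{lem:h2} then gives the bound $|\fr|^\eps x^{3/4}y^{2/3}$.

Alternatively, Lemma \ref{lem:h3}(1) shows that $h_2(L)\ll|\fr|^\eps h_6(L)/J$ for every $L$. Apply Theorem \ref{thm:LOTZ} with $p=3$ and $\ell=6$. The fields which are not exceptions contribute $O(|\fr|^\eps(xy^2)^{11/24})$ in total. By Lemma \ref{lem:h2}, the $O(|\fr|^\eps)$ exceptions contribute $O(|\fr|^\eps(xy^2)^{1/3})$. This gives the bound $|\fr|^\eps x^{11/24}y^{11/12}$.

The geometric mean of the two bounds, with weights $\frac37$ and $\frac47$ respectively, is $|\fr|^\eps x^{7/12}y^{17/21}$.
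\end{proof}

\subsection{Verification of Hypothesis \ref{hyp}}\label{sec:verify}
In the regular representation $\ind(h)/m=1-1/\mathrm{ord}(h)$. Hence for all $h\ne1$ we have $e(1,h)\ge\frac32$, and $e(g,h)\ge\frac12$ if $g$ is a transposition. So elements with $\mu(h)=0$ never violate the hypothesis. If $p$ divides the order of $h$, then
\[
e(g,h)\ge e_p(g):=(1-1/p)\cdot\#\{\text{cycles of $g$ of length prime to $p$}\}.
\]
It remains to compare $\mu_p$ with $e_p(g)$ for $p=2,3$. The values are as follows, by cycle type.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccccc|ccccccc}
g&111&21&3&1111&211&31&22&4&11111&2111&221&311&41&32&5\\ \hline
e_2&\frac32&\frac12&\frac12&2&1&1&0&0&\frac52&\frac32&\frac12&\frac32&\frac12&\frac12&\frac12\\
e_3&2&\frac43&0&\frac83&2&\frac23&\frac43&\frac23&\frac{10}3&\frac83&2&\frac43&\frac43&\frac23&\frac23
\end{array}
\]
A family of exponent $(\mu_2,\mu_3)$ therefore satisfies Hypothesis \ref{hyp} if
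\begin{equation}\label{eq:range}
\begin{cases}
\mu_2<\frac12,\ \mu_3<1&\text{for }d=3,\\
\mu_2<1,\ \mu_3\le\frac23&\text{for }d=4,\\
\mu_2\le\frac12,\ \mu_3\le\frac23&\text{for }d=5.
\end{cases}
\end{equation}
By Proposition \ref{prop:mult}, this verifies the hypothesis in all cases of Theorem \ref{thm:main} but two: $d=3$ with $\overline G$ dihedral, and $d=5$ with $\overline G=S_4$. These are treated in Section \ref{sec:complete}.

\section{Proof of Theorems \ref{thm:main}, \ref{thm:nilp}, \ref{thm:equiv} and \ref{thm:general}}

Throughout this section $a(G)>m/d$, which also follows from Hypothesis \ref{hyp}(A). Put $Y=X^{1/m}$. By Lemma \ref{lem:pairs}, we must count the disjoint pairs with $D_FE(F,K)\le Y$.

\subsection{A single field $K$}
Fix $K\in\FF_G$. Then $E(F,K)$ depends on finitely many completions of $F$, so Theorem \ref{thm:BSW} gives
\begin{equation}\label{eq:fiber}
\#\{F:D_FE(F,K)\le Y\}\sim c_KY,\qquad c_K>0.
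\end{equation}
If $(F,K)$ is not disjoint, every $\fp\notin S$ at which $g_\fp$ is a transposition ramifies in $K$. Then $D_F\ll_K|\fs_2(F)|^4$, and by \eqref{eq:U2} there are $o(Y)$ such $F$ with $D_F\le Y$. So \eqref{eq:fiber} remains true when only disjoint pairs are counted.

\subsection{The tail estimate}
For $\KK\subset\FF_G$ and $0<\delta<1$, put
\[
W_{\KK,\delta}(F):=\sum_{K\in\KK}|\fr_K|^\delta E(F,K)^{-1+\delta}.
\]
Call $\KK$ \emph{summable} if $\sum_{D_F\le Z}W_{\KK,\delta}(F)\ll Z$ for some $\delta$. As $W_{\KK,\delta}$ is nondecreasing in $\delta$, a union of two summable families is summable.

\begin{proposition}\label{prop:tail}
If $\FF_G$ is nonempty and summable, then \eqref{eq:malle} holds with
\begin{equation}\label{eq:constant}
c=\sum_{K\in\FF_G}c_K.
\end{equation}
\end{proposition}

\begin{proof}
Since $E(F,K)\ge1$, the number of pairs with $D_FE(F,K)\le Y$ and $|\fr_K|\ge Q$ is at most
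\[
\sum_{D_F\le Y}\sum_K\Big(\frac Y{D_FE(F,K)}\Big)^{1-\delta}\Big(\frac{|\fr_K|}Q\Big)^\delta
=\frac{Y^{1-\delta}}{Q^\delta}\sum_{D_F\le Y}\frac{W_{\FF_G,\delta}(F)}{D_F^{1-\delta}}
\ll\frac Y{Q^\delta},
\]
by partial summation. Only finitely many $K$ have $|\fr_K|<Q$, and \eqref{eq:fiber} applies to each. So the upper and lower limits of $N_k(X,S_d\times G)/Y$ are both at least $\sum_{|\fr_K|<Q}c_K$, and exceed this by $O(Q^{-\delta})$. The case $Q=1$ shows that they are finite, so \eqref{eq:constant} converges. Now let $Q\to\infty$.
\end{proof}

\begin{lemma}\label{lem:euler}
Suppose that $\KK$ has an exponent $\mu$ satisfying Hypothesis \ref{hyp}(A). Then for all small $\delta$,
\begin{equation}\label{eq:W}
W_{\KK,\delta}(F)\ll P_\delta(F)\prod_{\fp\mid\fs_2(F)}|\fp|^{\max(0,\gamma(g_\fp))}.
\end{equation}
If (B) also holds, then $\KK$ is summable.
\end{lemma}

\begin{proof}
Group the fields $K$ by their inertia types, and use the definition of the exponent with $\eps=\delta$. By \eqref{eq:index} and the bound $e(g,h)\le5$,
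\begin{equation}\label{eq:euler}
W_{\KK,\delta}(F)\ll\prod_{\fp\notin S}\Big(1+\sum_{h\ne1}|\fp|^{\mu(h)-e(g_\fp,h)+7\delta}\Big)
\le\prod_{\fp\notin S}\big(1+|G|\,|\fp|^{\gamma(g_\fp)+7\delta}\big).
\end{equation}
Let $\delta$ be small. By (A), the product over the primes unramified in $F$ is bounded independently of $F$. Also by (A), the factor at a prime with $\ind(g_\fp)=1$ is at most $1+|G|\,|\fp|^{-\delta}$. At the primes dividing $\fs_2$, the constants $1+|G|$ have product $O(|\fs_2|^\delta)$. This proves \eqref{eq:W}.

Under (B), the product in \eqref{eq:W} is at most $\Omega(F)^\theta$ for some $\theta<1$ independent of $\delta$. Theorem \ref{thm:moment} then shows that $\KK$ is summable.
\end{proof}

\subsection{Completion of the proofs}\label{sec:complete}
Theorem \ref{thm:general} follows from Proposition \ref{prop:tail} and Lemma \ref{lem:euler}. The groups in Theorems \ref{thm:main} and \ref{thm:nilp} are solvable, so $\FF_G$ is nonempty by Shafarevich's theorem.

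\begin{proof}[Proof of Theorem \ref{thm:nilp}]
By \eqref{eq:central} we may take $\mu=0$. Then $\gamma(1)=-d\,a(G)/m<-1$. Moreover $\gamma(g)\le0$ for all $g$, with strict inequality if $g$ has a fixed point. So Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that $\FF_G$ is summable in the two cases left over in Section \ref{sec:verify}.

\emph{The case $d=5$, $\overline G=S_4$.} All three exponents in Proposition \ref{prop:mult} satisfy (A), and we apply \eqref{eq:W} with two of them.

For $(\frac{11}{24},\frac{11}{12})$, the table gives $\gamma(g)\le0$ if $\ind(g)=2$, and $\gamma(g)\le\frac14$ if $\ind(g)\ge3$. The product in \eqref{eq:W} is then at most $|\fs_3|^{1/4}$.

For $(\frac7{12},\frac{17}{21})$, the corresponding bounds are $\frac1{12}$ and $\frac17$. So $\gamma(g)\le\ind(g)/21$, and the product is at most $D_F^{1/21}$. Therefore
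\[
W_{\FF_G,\delta}(F)\ll P_\delta(F)\min\big(|\fs_3|^{1/4},D_F^{1/21}\big)\le P_\delta(F)\,\Omega(F)^{20/21},
\]
and Theorem \ref{thm:moment} applies.

\emph{The case $d=3$, $\overline G$ dihedral of order $2\ell$.} Let $\mathcal M$ be the set of quadratic $M/k$ with $h_\ell(M)>D_M^{1/2-1/(4\ell)}$. By \eqref{eq:dihedral}, the fields $K$ with $M(K)\notin\mathcal M$ form a family of exponent $(\frac12-\frac1{4\ell},0)$. This family is summable by \eqref{eq:range} and Lemma \ref{lem:euler}.

Now fix $M\in\mathcal M$, and let $\KK(M)$ be the family of $K$ with $M(K)=M$. Let $\fm$ be the product of the primes outside $S$ which ramify in $M$, so that $|\fm|\asymp D_M$. Put $\fc_F=\gcd(\fm,\fs_1(F))$. By \eqref{eq:dihedral}, there are $O(|\fm|^{1/2}|\fr|^\delta)$ fields in $\KK(M)$ with $\fr_K=\fr$, uniformly in $M$. For $\fp\mid\fm$ the order of $h_\fp$ is even. So $e(g_\fp,h_\fp)\ge\frac12$, and $e(g_\fp,h_\fp)\ge\frac32$ if $\fp\nmid\fc_F$. At all other primes we argue as in \eqref{eq:euler} with $\mu=0$. The result is
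\[
W_{\KK(M),\delta}(F)\ll|\fm|^{8\delta}\,\frac{|\fc_F|}{|\fm|}\,P_\delta(F).
\]
By \eqref{eq:U1}, there are $O(Z|\fc|^{-1/50})$ fields with $D_F\le Z$ and $\fc\mid\fs_1(F)$, since there are none unless $|\fc|\le Z$. Hence
\[
\sum_{D_F\le Z}\frac{|\fc_F|^2}{|\fm|^2}\ll Z|\fm|^{-2}\sum_{\fc\mid\fm}|\fc|^{2-1/50}\ll Z|\fm|^{-1/50}.
\]
The Cauchy--Schwarz inequality and Theorem \ref{thm:moment} now give
\[
\sum_{D_F\le Z}W_{\KK(M),\delta}(F)\ll ZD_M^{8\delta-1/100}.
\]
By Theorem \ref{thm:LOTZ}, $\mathcal M$ has $O(Q^\eps)$ members with $D_M\le Q$. So for small $\delta$ the sum over $M\in\mathcal M$ converges, and the remaining fields also form a summable family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $J(\fr)$ be the number of Galois $G$-extensions unramified outside $S$, $\fr$ and $\infty$. Their discriminants take $O(|\fr|^\eps)$ values, each of norm $O(|\fr|^{|G|})$. By this and the divisor bound, (c) is equivalent to $J(\fr)\ll|\fr|^\eps$.

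Assume this bound. Each $H$ is a subdirect power of $G$, so every $H$-extension is a compositum of boundedly many $G$-extensions. Thus $\FF_H$ has exponent $0$. Now (a) follows from \eqref{eq:range} and Theorem \ref{thm:general}, and (b) follows from $D_K\ge|\fr_K|^{a(H)}$.

Conversely, we claim that each of (a) and (b) implies
\begin{equation}\label{eq:rad}
\#\{K\in\FF_H:|\fr_K|\le R\}\ll_HR^d.
\end{equation}
For (b), use $D_K\ll|\fr_K|^{|H|}$ and $a(H)\ge|H|/2$. For (a), fix $|H|$ fields in $\FF_{S_d}$ whose Galois closures have distinct quadratic subfields. Each $K\in\FF_H$ is disjoint from one of them, say $F$, and $D_FE(F,K)\ll|\fr_K|^d$. So \eqref{eq:rad} follows from Lemma \ref{lem:pairs}.

We finish with the tensor power argument of \cite{EV05,KW}. Each $j$-tuple of the fields counted by $J(\fr)$ has a compositum with one of finitely many groups $H$, and each compositum arises $O_j(1)$ times. So \eqref{eq:rad} gives $J(\fr)^j\ll_j|\fr|^d$ for every $j$, which is (c).
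\end{proof}

\section{Proof of Theorem \ref{thm:second}}

Let $k=\Q$, $d=3$ and $Y=X^{1/m}$. In this section $F$ may also be a cyclic cubic field; \eqref{eq:index} is unaffected. Let $\Sigma$ be a choice of \'etale cubic $\Q_p$-algebra for each $p\in S$, and let $r,t$ be coprime squarefree integers prime to $S$. Write $N(Z;\Sigma,r,t)$ for the number of cubic fields with $D_F\le Z$ which satisfy $\Sigma$, are partially ramified at each $p\mid r$, and are totally ramified at each $p\mid t$.

Bhargava, Taniguchi and Thorne \cite[Theorems 1.3 and 1.4]{BTT} prove that
\[
N(Z;\Sigma,r,t)=\alpha(\Sigma,r,t)Z+\alpha'(\Sigma,r,t)Z^{5/6}+\mathcal E(Z;\Sigma,r,t),
\]
where, for $Z\ge1$ and arbitrary $Z_{r,t}\le Z$,
\begin{equation}\label{eq:BTT}
\sum_{r\le R}\sum_{t\le T}|\mathcal E(Z_{r,t};\Sigma,r,t)|\ll Z^{2/3+\eps}R^{2/3}.
\end{equation}
Each of $\alpha$ and $\alpha'$ is a constant times a product of positive local densities, and at each prime the densities of the various local types sum to $1$. The constant is positive for $\alpha$ and negative for $\alpha'$. Both $\alpha$ and $\alpha'$ are $O(r^{-1+\eps}t^{-2+\eps})$.

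\subsection{Setup}
We first count all pairs with $D_FE(F,K)\le Y$. Given $K$, fix $\Sigma$ and the inertia type of $F$ at each $p\mid\fr_K$. This determines $E=E(F,K)$. At each such $p$, replace the condition ``unramified'' by ``no condition, minus partially ramified, minus totally ramified''. The count becomes a sum of terms
\begin{equation}\label{eq:terms}
\pm N(Y/E;\Sigma,r,t),\qquad |\fr_K|=urt,
\end{equation}
where $u$ is the product of the primes at which no condition remains.

By \eqref{eq:central}, each triple $(u,r,t)$ occurs in $O((urt)^\eps)$ terms. For $h\ne1$ we have $e(1,h)\ge\frac32$ and $e((12),h)\ge\kappa$, where $\kappa=\frac43$ for odd $m$ and $\kappa=\frac12$ for even $m$. So in each term
\[
E\ge u^{3/2}r^\kappa.
\]
It follows that the main terms of \eqref{eq:terms} converge absolutely, to $cY+c'Y^{5/6}$ say. Undoing the inclusion--exclusion shows that $c>0>c'$.

\subsection{The error terms}
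Divide the terms into blocks with $u$ fixed, $R\le r<2R$ and $T\le t<2T$, where $R$ and $T$ are powers of $2$. In such a block $Y/E\le Z:=Yu^{-3/2}R^{-\kappa}$.

If $Z<RT^2$, the counts in the block vanish, and the errors are the negatives of the main terms. For any small $\eta>0$, their sum is
\[
\ll(uRT)^\eps\,\frac{Z+Z^{5/6}}T
\ll(uRT)^\eps\,\frac{Z^{2/3+\eta}(RT^2)^{1/3}}T
\le(uRT)^\eps\,\frac{Y^{2/3+\eta}}{u^{1+3\eta/2}R^{\eta/2}T^{1/3}}.
\]
Taking $\eps<\eta/2$, these blocks contribute $O(Y^{2/3+\eta})$ in total.

If $Z\ge RT^2$, then $u,R,T\le Y$. Apply \eqref{eq:BTT} to the largest error for each pair $(r,t)$. The errors in the block then sum to $O(Y^\eps(ZR)^{2/3})$. For odd $m$ this is $O(Y^{2/3+\eps}/u)$, and summing over the blocks gives $O(Y^{2/3+\eps})$.

For even $m$ we also use a trivial bound. There are $O(Z)$ cubic fields with $D_F\le Z$, and each is counted for $O(Y^\eps)$ pairs $(r,t)$. The main terms in the block are $O(Y^\eps Z)$ as well. So the errors sum to
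\[
\ll Y^\eps\min\big((ZR)^{2/3},Z\big)\le Y^\eps(ZR)^{2/5}Z^{2/5}=Y^{4/5+\eps}u^{-6/5}.
\]
Summing over the blocks gives $O(Y^{4/5+\eps})$.

\subsection{Completion of the proof}
We must still remove the pairs in which $F$ is cyclic or $(F,K)$ is not disjoint. For such a pair, let $r$ and $t$ now be the products of all primes outside $S$ which are partially and totally ramified in $F$. Let $u$ be the product of those ramified only in $K$. Every prime factor of $r$ ramifies in $K$, so
\[
Y\ge D_FE(F,K)\ge(ur)^{3/2}t^2.
\]
There are $O(RT^{1+\eps})$ fields $F$ with $r\asymp R$ and $t\asymp T$. This follows from Theorem \ref{thm:over}, or from \eqref{eq:cft} for the cyclic ones. Given $F$ and $u$, there are $O(Y^\eps)$ choices of $K$ by \eqref{eq:central}. Since $urt\le Y^{2/3}$, the number of pairs removed is $O(Y^{2/3+\eps})$. Theorem \ref{thm:second} now follows from Lemma \ref{lem:pairs}. \qed

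\end{document}
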